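\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Inelastic Galton board:\\ the Gaussian law, gaps and peripheral peaks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove limit theorems for the deterministic Galton board with any coefficient of restitution $0<e<1$. For widely separated rows, we find an interval of nail radii in which almost every radius gives either eventually periodic paths or a Gaussian local limit theorem. The paths are eventually periodic for an open dense set of these radii. The histogram is Gaussian for a set of positive measure. For another set of positive measure it has a Gaussian envelope, but every second compartment is empty.
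\end{abstract}

\section{Introduction}

A ball dropped into a Galton board passes through staggered rows of nails and ends in one of the compartments below. The usual explanation of the bell-shaped heap is that every row sends the ball left or right independently of the others. The equations of motion contain no such assumption: only the point of release is random. Whether they lead to the Gaussian law is a question of dynamics.

Kozlov and Mitrofanova \cite{KM} studied this question by simulation. Depending on the coefficient of restitution, the nail radius and the feed, they saw nearly Gaussian histograms, histograms with gaps, and histograms with peripheral peaks. They asked for a theory of these features. Other numerical studies of the inelastic board include \cite{LB,J}. Chernov and Dolgopyat \cite{CD} proved limit theorems and recurrence for the \emph{elastic} board with finite horizon. For inelastic impacts there are rigorous results in stochastic and kinetic models \cite{V,DMN}, where the randomness of the collisions is assumed. We know of no earlier proof of the Gaussian law for a deterministic periodic board with inelastic impacts.

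We give such a proof for every $0<e<1$, on a family of boards with thick nails and distant rows. We also prove that exact gaps and peripheral peaks occur in this family, and we classify almost all of its members. The family is a special one and is not the one simulated in \cite{KM}.

The proof reduces the motion exactly to a map of an interval. That chattering lowers the dimension of an impact system is known \cite{BD,NP}, and so is rescaling to the quadratic family near a homoclinic orbit \cite{PT}. For the local limit theorem we use operator renewal equations, as in \cite{G}, and variation estimates, as in \cite{R}.

\section{Statement of problem}

The nails are discs of radius $R<1$ centered at $(i,-nh)$, where $n=0,1,\dots$ and $i\equiv n\pmod 2$. The ball is a mass point in a uniform gravitational field. An impact preserves the tangential component of its velocity and multiplies the normal component by $-e$. If infinitely many impacts occur in a finite time, the ball then slides without friction until the reaction of the nail vanishes.

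The ball is released from rest at a fixed height $H\ge1$ above the top of the nail at $(0,0)$. Its abscissa $x$ is random, with a density of bounded variation supported in $(-\delta,\delta)$. We call this a \emph{feed of width} $\delta$. A truncated normal law is an example.

In the motions considered below, the ball falls onto one nail of each row. Let $S_n$ be the abscissa of the center of that nail in row $n$. If this row is replaced by compartments of width $2$, then $S_n$ is the center of the compartment that receives the ball. We distinguish two kinds of radii.

\begin{itemize}
\item $R$ is \emph{periodic} if there are $\delta>0$ and a rational $\bar v\in[0,1]$ such that the sequence $|S_n|-\bar vn$ is bounded for almost every $x\in(-\delta,\delta)$.
\item $R$ is \emph{Gaussian of type} $(q,m)$, with integers $q,m\ge1$, if there are $\delta,\Delta>0$ such that for every feed of width $\delta$ we have $S_{qk}\in m(k+2\mathbb Z)$ almost surely, and, as $k\to\infty$,
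\begin{equation}\label{llt}
\sup_{j\equiv k\ (2)}\left|\sqrt k\,\mathbf P(S_{qk}=mj)-\sqrt{\frac2{\pi\Delta}}\exp\Big(-\frac{j^2}{2\Delta k}\Big)\right|\to0 .
\end{equation}
\end{itemize}

In the first case the Gaussian law fails. In the second, $S_n/\sqrt n$ converges in law to a centered normal variable with variance $m^2\Delta/q$. The problem is to decide which cases occur.

\section{Mathematical model}

Fix $0<e<1$. In this section the nail radius and the gravitational acceleration are taken as units. Put $a=1/R$. Neighboring centers in a row are then $2a$ apart, and the rows are $ha$ apart. We construct motions that repeat three stages.

\begin{enumerate}
\item The ball slides off a nail.
\item It rebounds once from the neighboring nail and falls almost vertically.
\item It bounces infinitely many times near the top of a nail of the next row and begins to slide again.
\end{enumerate}

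\subsection*{Sliding and rebound}

Let the ball slide on the nail at the origin, at an angle $\theta$ from the top. Its energy is
\[
E=\tfrac12\dot\theta^2+\cos\theta-1=\tfrac12\big(\dot\theta^2-4\sin^2\tfrac\theta2\big).
\]
For small $\theta,\dot\theta$, it leaves on the side given by the sign of $\dot\theta+2\sin\frac\theta2$. If this quantity is zero, it approaches the top forever. By symmetry, suppose that it leaves to the right.

The reaction $\cos\theta-\dot\theta^2$ vanishes at the point $(\beta,\alpha)$, where $\alpha=\frac23(1+E)$ and $\beta=\sqrt{1-\alpha^2}$. At time $t$ after departure, $x^2+y^2=1+\sqrt\alpha\,\beta t^3+t^4/4>1$. The horizontal velocity is $u=\alpha^{3/2}$. In terms of the downward speed $v$, the path is
\[
x=\beta^3+uv,\qquad v^2=3\alpha-\alpha^3-2y .
\]

\begin{lemma}\label{gate}
There is $a_*\in(1.06,1.11)$ with the following property. For $(E,a)$ near $(0,a_*)$, the ball hits the nail at $(2a,0)$ once and then crosses the line $y=-2$ at abscissa $a+X$ with velocity $(U,-W)$. The functions $X,U,W$ are analytic in $(E,a)$. At $(0,a_*)$,
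\[
U=0,\quad U_a>0,\quad \mu:=-U_E>0,\quad x_*:=X\in(0,0.113),\quad \mu x_*<1 .
\]
\end{lemma}

\begin{proof}
Write the impact point as $(2a-\cos\varphi,-\sin\varphi)$, so that $v^2=3\alpha-\alpha^3+2\sin\varphi$. The normal speed before impact is $N=u\cos\varphi-v\sin\varphi$. Then
\[
2a=A(E,\varphi):=\beta^3+uv+\cos\varphi,\qquad A_\varphi=N/v,
\]
\[
U=u\big(1-(1+e)G\big),\qquad G=\frac Nu\cos\varphi=\cos^2\varphi-\frac vu\sin\varphi\cos\varphi .
\]

Let $E=0$, so that $u^2=8/27$, $\beta^3=5\sqrt5/27$ and $v^2=46/27+2\sin\varphi$. As $\varphi$ increases from $0$, $G$ decreases strictly from $1$ to $0$. Define $\varphi_*$ by $G=1/(1+e)$, and put $2a_*=A(0,\varphi_*)$. Since $G>1/2$ there, $\tan2\varphi_*<u/v<0.418$, and so $\varphi_*<0.2$. Hence, at the impact,
\[
1.305<v<1.451,\qquad 1.124<\beta^3+uv<1.204 .
\]
Since $A$ increases with $\varphi$, we get $2.124<2a_*<2.204$. Also $x_*=(\beta^3+uv-\cos\varphi_*)/2\in(0,0.113)$.

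At an earlier height $-\sin\varphi$, the horizontal distance from the ball to the second nail is $A(0,\varphi_*)-A(0,\varphi)>0$. Thus we have found the first impact, and it is transversal. Afterwards the ball falls vertically from the lower half of the second nail, at $x>1$, and meets neither nail. This persists for nearby $(E,a)$, with analytic dependence.

Differentiation at $(0,\varphi_*)$ gives
\begin{align*}
A_E&=-\tfrac{4\sqrt5}9+\sqrt{\tfrac23}\,v+\tfrac{5u}{9v}\in(0.3,\,0.4),\\
uG_E&=\big(\tfrac32v-\tfrac5{9v}\big)\sin\varphi\cos\varphi\in(0,\,0.44),\\
-uG_\varphi&=u\sin2\varphi+v\cos2\varphi+v^{-1}\sin\varphi\cos^2\varphi\in(0,\,1.71).
\end{align*}
We have $\varphi_a=2v/N>0$, so $U_a>0$. Since $N>u/2$, we have $-\varphi_E=vA_E/N\in(0,2.14)$. Therefore $\mu=(1+e)(uG_E+uG_\varphi\varphi_E)\in(0,8.2)$, and $\mu x_*<1$.
\end{proof}

Since $U_E\ne0$, we may regard $X$ and $W$ as analytic functions of $(U,a)$.

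\subsection*{Bouncing on the next nail}

Move the origin to the center of the nail in the next row. Put $u_0=U$ and $x_0=X(u_0,a)$. For $k\ge1$, let the $k$th impact take place at $(x_k,y_k)$, where $y_k=\sqrt{1-x_k^2}$. Let $V_k$ be the normal speed before it, $j_k=(1+e)V_k$ the impulse, $u_k$ the horizontal velocity after it, and $\tau_k$ the duration of the next flight. Then, exactly,
\begin{equation}\label{lin}
x_k=x_{k-1}+\tau_{k-1}u_{k-1},\qquad u_k=u_{k-1}+j_kx_k\qquad(k\ge1).
\end{equation}
The coefficients are given by
\begin{equation}\label{coef}
\begin{gathered}
\tau_0=\sqrt{W^2+2(ha-2-y_1)}-W,\qquad V_1=(W+\tau_0)y_1-u_0x_1,\\
\tau_k=\frac{2eV_k}{y_k-d_k},\qquad V_{k+1}=eV_k\frac{y_{k+1}-d_k}{y_k-d_k},\\
d_k=u_k^2\Big(1+\Big(\frac{x_k+x_{k+1}}{y_k+y_{k+1}}\Big)^2\Big).
\end{gathered}
\end{equation}
Indeed, the chord $\mathbf d$ between successive impact points has $|\mathbf d|^2=\tau_k^2d_k$. The velocities at its ends are $\mathbf d/\tau_k\pm(0,\tau_k/2)$. Their normal components give $eV_k=\tau_k(y_k-d_k)/2$ and $V_{k+1}=\tau_k(y_{k+1}-d_k)/2$.

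Put $L=\sqrt{2ha_*}$. In this section $o(1)$ refers to $L\to\infty$, and constants do not depend on $L$. The \emph{reference system} is \eqref{lin} with the coefficients of vertical bouncing,
\[
\bar V_k=e^{k-1}L,\qquad \bar\jmath_k=(1+e)\bar V_k,\qquad \bar\tau_0=L,\qquad \bar\tau_k=2e\bar V_k .
\]
Let $(B_k,D_k)$ be its solution with $(B_0,D_0)=(0,1)$. Both sequences increase to finite limits. Put $K=B_\infty\ge L$ and $\kappa=D_\infty/B_\infty$.

\begin{lemma}\label{ref}
\textup{(a)} For $k\ge1$ we have $B_k\le D_k$ and $D_{k-1}\le CB_k$. Also $1+C^{-1}\le\kappa\le C$.

\textup{(b)} Suppose that $\tau_k/\bar\tau_k$ and $j_k/\bar\jmath_k$ are complex numbers equal to $1+O(L^{-3/4})$ uniformly in $k$. Then each entry of each product of consecutive shears in \eqref{lin}, finite or infinite, is $1+o(1)$ times its reference value, uniformly.
\end{lemma}

\begin{proof}
(a) We have $D_{k-1}/B_k\le1/\bar\tau_{k-1}$ and $D_k/B_{k+1}\le D_{k-1}/B_k+\bar\jmath_k$. Use the first inequality while $\bar\tau_{k-1}\ge1$, and the second afterwards. This bounds $D_{k-1}/B_k$.

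Put $r_k=D_{k-1}/B_k+\bar V_k$, so that $r_k\le D_k/B_k$ and $r_k\to\kappa$. With $\nu=\bar V_{k+1}$, equation \eqref{lin} gives
\begin{equation}\label{ric}
r_{k+1}-1=\frac{2\nu^3+(1-2\nu+2\nu^2)(r_k-1)}{1+2\nu r_k+2\nu^2}.
\end{equation}
Since $r_1>1$, all $r_k>1$. From the first index with $\nu\le1$ onwards, $r_k\le C$. At that index $\nu>e$, so $r_{k+1}-1\ge C^{-1}$. Each later step multiplies $r_k-1$ by at least $\exp(-C\nu)$, and the sum of these $\nu$ is bounded. This proves (a).

(b) An entry is a power series in the $\tau_k,j_k$ with nonnegative coefficients. Let $P(t)$ be its value when all the reference coefficients are multiplied by $t$. The error is at most $P(1+\eta)-P(1)$, where $\eta=O(L^{-3/4})$.

After $O(\log L)$ shears the remaining coefficients have sum below $1$. Doubling them multiplies each entry of their product by at most an absolute constant. Thus $P(2)\le L^CP(1)$. Since $\log P$ is convex in $\log t$, we obtain $P(1+\eta)\le L^{C\eta}P(1)=(1+o(1))P(1)$.
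\end{proof}

\begin{lemma}\label{chat}
Let $\zeta$ range over a fixed complex disc centered at $0$, and let $|a-a_*|<L^{-3/4}$. For large $L$, equations \eqref{lin}, \eqref{coef} have a solution with $x_\infty=\zeta/K$ that is holomorphic in $(\zeta,a)$ and satisfies, uniformly,
\begin{equation}\label{asym}
u_0=O(L^{-1}),\qquad Ku_\infty=\kappa\zeta-x_*+o(1),\qquad K^2\partial_\zeta u_0=1+o(1).
\end{equation}
For real $(\zeta,a)$ it describes an actual motion, which reaches the sliding state $(x_\infty,u_\infty)$ in finite time.
\end{lemma}

\begin{proof}
\emph{Existence.} Give sequences $\xi=(u_0,x_1,u_1,x_2,\dots)$ the norm
\[
\|\xi\|=|u_0|+|x_1|+\sum_{k\ge1}\big(|u_k-u_{k-1}|+|x_{k+1}-x_k|\big).
\]
On the complex ball $\|\xi\|<L^{-1/2}$, the quantities $y_k-1$, $d_k$ and $\sum|y_{k+1}-y_k|$ are $O(L^{-1})$. So \eqref{coef} defines holomorphic coefficients to which Lemma \ref{ref}(b) applies. With these coefficients, solve the linear system \eqref{lin} with boundary values $x_0=X(u_0,a)$ and $x_\infty=\zeta/K$. Call the solution $\mathcal T\xi$.

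Consider the two solutions with $(x_0,x_\infty)=(1,0)$ and $(0,1)$. The shears have determinant $1$, so their components are, up to sign, quotients of two entries of the kind treated in Lemma \ref{ref}(b). These components, and by \eqref{lin} their increments, are therefore $1+o(1)$ times the reference values.

In the first reference solution, $x_k$ is positive and decreasing, and $u_k$ is negative and increasing. From $x_1\ge0$ and $u_1\le0$ we get $|u_0|\le L^{-1}$ and $x_1\le L^{-2}$. Its norm is thus $O(L^{-1})$. The second reference solution is $(B_k,D_k)/K$, with norm $1+\kappa$. Hence $\|\mathcal T\xi\|=O(L^{-1})$.

By Cauchy's estimate, $\mathcal T$ is a contraction of the ball of half the radius. Its fixed point is holomorphic in $(\zeta,a)$, is real for real data, and has norm $O(L^{-1})$. Let $(B,D)$ be the second column of the product of all its shears. Since the determinant is $1$, we have $u_\infty=(Dx_\infty-x_0)/B$. This gives the second formula of \eqref{asym}.

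\emph{The derivative.} A prime denotes $\partial_\zeta$. Let $N_k$ be the part of $\|\xi'\|$ involving only $u_0',x_1',\dots,u_{k-1}',x_k'$, and put $Q=\sup_kN_k/B_k<\infty$. The coefficients $\tau_{k-1}$ and $j_k$ depend only on $u_0,x_1,\dots,u_{k-1},x_k$. Cauchy's estimate gives
\[
|\tau_{k-1}'|\le CL^{-1/4}\bar\tau_{k-1}QB_k,\qquad |j_k'|\le CL^{-1/4}\bar\jmath_kQB_k .
\]

The sequence $\xi'$ satisfies \eqref{lin} with source terms $\tau_{k-1}'u_{k-1}$ and $j_k'x_k$. We also treat $x_0'=O(|u_0'|)$ as a source in the equation for $x_1'$; recall that $B_1=L$. We have $\sum(\bar\tau_{k-1}|u_{k-1}|+\bar\jmath_k|x_k|)=O(1)$ and $B_k\le D_k$. So the two sources at step $k$ are bounded by $\eta_kB_k$ and $\eta_kD_k$ respectively, where
\[
\sum\eta_k=o(|u_0'|+Q).
\]
By positivity of the reference shears and Lemma \ref{ref}(b), each such source contributes at most $2\eta_k(B_n,D_n)$ at step $n\ge k$. Thus, uniformly in $n$,
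\begin{equation}\label{der}
x_n'/B_n=u_0'+o(|u_0'|+Q),\qquad u_n'/D_n=u_0'+o(|u_0'|+Q).
\end{equation}
Insert these bounds in the differentiated equations and sum the increments. The result is
\[
N_n\le\big(C|u_0'|+o(Q)\big)(B_n+D_{n-1}).
\]
Lemma \ref{ref}(a) now gives $Q=O(|u_0'|)$. Letting $n\to\infty$ in \eqref{der}, we find $K^{-2}=u_0'(1+o(1))$.

\emph{The actual motion.} For real data, \eqref{lin} and \eqref{coef} give the correct horizontal and normal components of each velocity jump, hence the correct jump. Along each flight, $y-\sqrt{1-x^2}$ is strictly concave in time, because the horizontal velocity is small. So the ball stays above the nail between impacts. Its bounces have height at most $(e^2+o(1))ha$, so it meets no other nail. Finally, $\sum\tau_k<\infty$ and $V_k\to0$.
\end{proof}

\subsection*{The map from row to row}

\begin{proposition}\label{red}
For large $h$ there is an interval $\mathcal R\subset(0.9,0.95)$ of radii, with an analytic coordinate $c\in J=[-0.1,1.9]$, on which the following holds. There are an even map $f=f_c$ and a point $z_*=z_*(c)$, analytic in all variables, such that as $h\to\infty$
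\[
f_c(z)=c-z^2+o(1),\qquad z_*=-\mu x_*/2+o(1)\in(-\tfrac12,0),
\]
uniformly on bounded complex sets. A ball released at a small $x\ne0$ has $S_n=\varepsilon_1+\dots+\varepsilon_n$, where
\begin{equation}\label{skew}
z_{n+1}=f(z_n),\qquad \varepsilon_{n+1}=\varepsilon_n\sign(z_n-z_*),
\end{equation}
as long as $z_n\ne z_*$. Here $\varepsilon_0=-\sign x$, and $z_0=z_*-C_0x^2+O(x^4)$ is analytic in $x$, with $C_0>0$.
\end{proposition}

\begin{proof}
On each nail, orient the horizontal axis along the step by which the ball arrived, and describe the ball by $\zeta$. By \eqref{asym}, when sliding begins,
\begin{equation}\label{en}
\begin{gathered}
2K^2E=(\kappa\zeta-x_*)^2-\zeta^2+o(1),\\
K\big(\dot\theta+2\sin\tfrac\theta2\big)=(\kappa+1)\zeta-x_*+o(1).
\end{gathered}
\end{equation}
The second expression has a simple zero $\zeta_*=x_*/(\kappa+1)+o(1)$. The ball repeats its previous step if $\zeta>\zeta_*$ and reverses it if $\zeta<\zeta_*$.

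In both cases the next value $\tilde\zeta$ is determined by $u_0(\tilde\zeta,a)=U(E,a)$. Put $b=K^2\big(U(0,a)-u_0(0,a)\big)$. On $|a-a_*|<L^{-3/4}/2$ we have $u_0(0,a)=O(L^{-1})$ and, by Cauchy's estimate, $\partial_au_0(0,a)=o(1)$. Since $U_a>0$, the function $b$ has a real zero at $a_*+O(L^{-1})$. It is an analytic coordinate there, and its range covers any fixed disc when $L$ is large. For bounded $b$ and $\zeta$, formulas \eqref{asym} and \eqref{en} give
\[
\tilde\zeta=b-\tfrac\mu2\big((\kappa\zeta-x_*)^2-\zeta^2\big)+o(1).
\]

By Lemma \ref{ref}(a), $\gamma=\mu(\kappa^2-1)/2$ is bounded above and away from zero. In the coordinate $z=\gamma\zeta-\mu\kappa x_*/2$, the map is $c-z^2+o(1)$, where $c-\gamma b$ is a bounded constant. The point $\zeta_*$ becomes $-\mu x_*/2+o(1)$. The map has one critical point $\hat z$ near $0$, and $f(\hat z)-f(z)$ is the square of an analytic function $z+o(1)$. Taking this function as the coordinate makes $f$ even.

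For $c\in J$, the map $f$ has a repelling fixed point near $-(1+\sqrt{1+4c})/2$. This point and its mirror image bound an invariant interval with $z_*$ in its interior. So the construction can be repeated indefinitely.

It remains to treat the first nail. Here $u_0=0$ and $x_1=x$, and the impact speed for $x=0$ is $\sqrt{2H/R}>1$. Apply the contraction argument of Lemma \ref{chat} on a small ball, with initial values in place of boundary values. It shows that $(x_\infty,u_\infty)$ is an odd analytic function of small $x$. Its linear part obeys \eqref{ric} with $r_1=\sqrt{2H/R}$, so $u_\infty/x_\infty$ tends to a limit greater than $1$ as $x\to0$. The ball therefore leaves on the side $\sign x$, with energy $C_1x^2+O(x^4)$, where $C_1>0$.

The energy vanishes at $z_*$, and by \eqref{en} its derivative there is negative. Let $z_0$ be the point near $z_*$ with the same energy as the ball. This proves the proposition.
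\end{proof}

\section{Results}

\begin{theorem}
Let $0<e<1$, let $h$ be sufficiently large, and let $\mathcal R$ be the interval of Proposition \ref{red}.
\begin{enumerate}
\item Almost every $R\in\mathcal R$ is either periodic or Gaussian.
\item The periodic radii contain an open dense subset of $\mathcal R$. On one subinterval $S_n=\pm n$, so only the two extreme compartments receive balls. On another, $S_n$ is bounded for almost every ball.
\item The Gaussian radii of type $(1,1)$ have positive measure.
\item The Gaussian radii of type $(2,2)$ have positive measure. For these radii and an even number of rows, every second compartment is empty.
\end{enumerate}
\end{theorem}

The maps $f_c$ have negative Schwarzian derivative, because $f'f'''<\frac32(f'')^2$. So they form an analytic family of S-unimodal maps of their invariant intervals. Such a map is \emph{regular} if it has a hyperbolic attracting cycle. It is \emph{Collet--Eckmann} if $|(f^n)'(f(0))|$ grows exponentially. We use four known results.

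\begin{itemize}
\item[(A)] In an analytic family of S-unimodal maps that contains a regular map, almost every map is regular or Collet--Eckmann \cite[Theorem A]{AM}. The regular parameters are open and dense \cite{ALM}. For a regular map, almost every orbit converges to the attracting cycle \cite{MS}.

\item[(B)] For a Collet--Eckmann map there is $q\ge1$ with the following properties \cite{MS}. The interval $I$ with endpoints $f^q(0)$ and $f^{2q}(0)$ contains $0$ in its interior. The intervals $I,fI,\dots,f^{q-1}I$ have disjoint interiors, and almost every orbit enters $I$. The map $g=f^q:I\to I$ is \emph{exact}: some iterate maps any given subinterval onto $I$. All cycles are repelling.

\item[(C)] For this $g$, some open interval $Y\ni0$ is partitioned, up to a null set, into intervals $\omega$ which iterates $F=g^{r(\omega)}$ map diffeomorphically onto $Y$. The iterates of $F$ have uniformly bounded distortion, and the measure of $\{r>n\}$ decays exponentially \cite[Proposition 4.1]{BLS}.

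\item[(D)] Suppose that at $c=c_0$ the critical orbit lands on a repelling fixed point, transversally in $c$. Then there are $C,\lambda>0$ such that $c_0$ is a Lebesgue density point of Collet--Eckmann parameters for which $|(f^n)'(y)|\ge C\exp(\lambda n)$ whenever $f^n(y)=0$ \cite{TTY}.
\end{itemize}

The walk \eqref{skew} is driven by a discontinuous sign and remembers its direction. The limit theorems for H\"older observables of $f$ therefore do not apply to it. We use the following statement, proved in Section 5.

\begin{proposition}\label{walk}
Let $g:I\to I$ be as in \textup{(B)}. Let $s:I\to\{\pm1\}$ have a single jump, at an interior point $z_*$ whose orbit is infinite and avoids $0$. Let $(z_0,\varepsilon_0)\in I\times\{\pm1\}$ have a density $\rho=(\rho_+,\rho_-)$ for which there are $\rho^{(k)}$ with
\begin{equation}\label{adm}
\|\rho-\rho^{(k)}\|_1=O(1/k),\qquad \|\rho^{(k)}\|_{BV}=O(k).
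\end{equation}
Put $\varepsilon_{i+1}=\varepsilon_is(g^iz_0)$ and $T_k=\varepsilon_1+\dots+\varepsilon_k$. Then \eqref{llt} holds with $\mathbf P(T_k=j)$ in place of $\mathbf P(S_{qk}=mj)$, for some $\Delta>0$ independent of $\rho$.
\end{proposition}

\begin{proof}[Proof of the theorem]
\emph{Part 2.} Let $f$ be regular, with a cycle of period $l$. For almost every ball, $z_n$ converges to the cycle, and eventually from one side along each residue class modulo $2l$. So the signs in \eqref{skew}, and hence the steps $\varepsilon_n$, are eventually periodic. Discard the regular parameters for which $z_*$ lies on the cycle. By the analyticity argument in Part 1 below, they are isolated among the regular parameters. For the others, the sign pattern is determined by the cycle, so $R$ is periodic. By (A), these radii form an open dense set.

For $c$ near $0$, the map $f$ sends $[z_*,-z_*]$ into its interior, and all steps equal $\varepsilon_1$. Near the superstable cycle $0\mapsto1.75\ldots\mapsto-1.32\ldots$, the signs are $+,+,-$. Then $\varepsilon_{n+3}=-\varepsilon_n$ eventually, and $S_n$ is bounded.

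\emph{Part 1.} At the parameter with $f(0)=0$, the orbit of $z_*$ increases strictly to $0$. So none of the analytic relations $f^i(z_*)=0$ or $f^i(z_*)=f^j(z_*)$, $i\ne j$, holds identically on $J$. Each has finitely many solutions. Outside a countable set of parameters, the orbit of $z_*$ is thus infinite and avoids $0$. By (A), it suffices to consider Collet--Eckmann maps with this property.

If $z_*$ is interior to none of the intervals $f^iI$, the signs eventually follow a fixed periodic pattern, and $R$ is periodic.

Otherwise, choose $\delta$ so small that $z_0$ lies in the interval $f^iI$ containing $z_*$. The sign is constant on each of the other $q-1$ intervals. Hence, for a fixed integer $m'$ and a fixed choice of $\pm$,
\[
S_{qk}=m'(\varepsilon_q+\varepsilon_{2q}+\dots+\varepsilon_{kq}),\qquad
\varepsilon_{(k+1)q}=\pm\varepsilon_{kq}\sign(z_{kq}-z_*).
\]
If $m'=0$, then $R$ is periodic with $\bar v=0$.

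If $m'\neq0$, we apply Proposition \ref{walk}. When $i\ne0$, we first transfer to $I$ by the diffeomorphism $f^{q-i}:f^iI\to I$. Since $z_0=z_*-C_0x^2+O(x^4)$, removing the part $|x|<1/k$ of the feed gives \eqref{adm}. So $R$ is Gaussian of type $(q,|m'|)$.

\emph{Parts 3 and 4.} Let $p$ be the positive fixed point of $f$. For $c-z^2$ we have $p=(\sqrt{1+4c}-1)/2$ and
\[
f^3(0)+p=c-(c-c^2)^2+p,\qquad f^2(0)+p=c-c^2+p .
\]
The first function changes sign on $[1.8,1.9]$, and the second on $[1.5,1.6]$. Each has negative derivative on its interval. Their simple zeros persist for our family; call them $c_1$ and $c_2$. Result (D) applies at both.

For the parameters supplied by (D), the period $q$ is bounded. Indeed, bounded distortion in (C) gives $\sum_{F^ky=0}|(F^k)'(y)|^{-1}\ge\mathrm{const}>0$ for every $k$. Hence
\[
\infty=\sum_n\sum_{g^ny=0}|(g^n)'(y)|^{-1}\le C^{-1}\sum_n2^n\exp(-\lambda qn),
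\]
and $q\le\lambda^{-1}\log2$.

Suppose that a period $q$ occurs for such parameters tending to $c_1$ or $c_2$. In the limit we get a cycle of $q$ nondegenerate intervals with disjoint interiors, which contains the critical orbit. All of these intervals contain $p$, so $q\le2$.

At $c_1$ the value $q=2$ is impossible, because $[f^2(0),p]$ overlaps its image $[-p,f(0)]$. So $q=1$ for the parameters of (D) near $c_1$. Their interval $I=[f^2(0),f(0)]$ contains $z_*$ in its interior, and $m'=1$. This proves Part 3.

For $c$ slightly below $c_2$ we have $f^2(0)>-p$. Then $f$ maps each of $[f^2(0),p]$ and $[p,f(0)]$ into the other, so $q\ne1$. Thus $q=2$ for the parameters of (D) just below $c_2$. The interval $I$ is close to $[-p,p]$, where $p>0.8$, and contains $z_*$ in its interior. Its image lies to the right of $z_*$. Hence $\varepsilon_{2k}=\varepsilon_{2k-1}$ and $m'=2$. This proves Part 4.
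\end{proof}

\section{Proof of the local limit theorem}

We prove Proposition \ref{walk}. After a reflection, $0$ is the maximum of $g$ and $I=[g^2(0),g(0)]$. Let $\iota:I\to[0,g(0)]$ be the inverse of the decreasing branch, and let $p$ now be its fixed point.

Exactness has two consequences. First, the intervals $\iota^k(I)$ shrink to $p$, since $g$ maps their intersection onto itself. Second, $-p$ is interior to $I$, since otherwise $g$ would exchange the two sides of $p$.

A \emph{cylinder} of depth $k$ is the domain of a branch of $F^k$. Full branches, bounded distortion and exponential tails are inherited by iterates of $F$ and by its first return map to a cylinder. We may therefore replace $Y$ by a small cylinder about a point that differs from $p$ and is not in the orbit of $z_*$. Then
\begin{equation}\label{avoid}
p\notin\overline Y,\qquad z_*\notin\iota^k(\overline Y)\quad(k\ge0).
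\end{equation}

\subsection*{Sign patterns}

Let $\Gamma$ be the free group on two letters $\mathsf a_+,\mathsf a_-$, and put
\[
\mathsf w_n(z)=\mathsf a_{s(g^{n-1}z)}\cdots\mathsf a_{s(z)}.
\]
We ignore the countable set of points whose orbits are finite or meet the orbit of $0$ or $z_*$. A \emph{coincidence} is a relation $g^ny=g^{n'}y'$ with $y,y'\in Y$, $y\ne y'$ and $n,n'\ge0$.

\begin{lemma}\label{gen}
The elements $\mathsf w_n(y)^{-1}\mathsf w_{n'}(y')$ given by finitely many coincidences generate $\Gamma$.
\end{lemma}

\begin{proof}
Let $\Gamma'$ be the subgroup generated by all such elements. It suffices to show that $\mathsf a_\pm\in\Gamma'$.

The formula $\Phi(g^ny)=\mathsf w_n(y)\Gamma'$, $y\in Y$, defines a single-valued function on $I$. It equals $\Gamma'$ on $Y$ and satisfies $\Phi(gz)=\mathsf a_{s(z)}\Phi(z)$. Since $g^NY=I$ for some $N$, it is piecewise constant, with a finite set $\mathcal D$ of interior jumps. For interior $z\ne0,z_*$, we have $z\in\mathcal D$ if and only if $gz\in\mathcal D$.

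Let $z\in\mathcal D\setminus\{p\}$. The points $\iota^k(z)$ are distinct and cannot all lie in $\mathcal D$. So $\iota^k(z)=z_*$ for some $k\ge1$. Thus
\[
\mathcal D\subset\{p\}\cup\{g^kz_*:k\ge1\}.
\]
In particular, $\mathcal D$ contains neither $0$ nor $z_*$, and so $g\mathcal D\subset\mathcal D$. The orbit of $z_*$ is infinite, so $\mathcal D\subset\{p\}$. But $p\in\mathcal D$ would imply $-p\in\mathcal D$. Hence $\Phi$ is constant, and $\mathsf a_\pm\Gamma'=\Gamma'$.
\end{proof}

\subsection*{Choice of the return map}

Call an open interval $\omega\subset Y$, with an integer $r=r(\omega)\ge1$, a \emph{loop} if $g^r:\omega\to Y$ is a diffeomorphism. Put $\ell(\omega)=\sup_\omega|(g^r)'|^{-1}$. After passing to an iterate, the branches of $F$ satisfy
\begin{equation}\label{ind}
\ell(\omega)\le\tfrac1{10},\qquad \sum_\omega\ell(\omega)\exp(\eta r(\omega))<\infty
\end{equation}
for some $\eta>0$. Decreasing $\eta$, we make every term of the sum at most $1/2$. We shall insert finitely many special loops among the branches.

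\emph{Loops of the first kind.} Choose $y\in Y$ at which $g^N-p$ changes sign. All critical points of $g^N$ are turning points, so $g^N$ is a diffeomorphism near $y$. For large $k$, the pullback of $\iota^k(Y)$ is a loop near $y$. The orbit of $y$ is finite and so avoids $z_*$. Together with \eqref{avoid}, this shows that $\mathsf w_r$ is constant on the loop. As $k\to\infty$, these loops shrink to $y$ without containing it in their closures, and $\ell\to0$. We take two disjoint ones.

\emph{Loops of the second kind.} Coincidences persist, with the same words, under small displacements. So we may assume that all the initial points in Lemma \ref{gen} differ from each other and from the point $y$ just chosen. Every interval contains a subinterval that an iterate of $g$ maps diffeomorphically onto $Y$ with arbitrarily large expansion. To see this, map a part of it into $Y$ and take a deep cylinder in the image. For each coincidence, choose such a subinterval close to the common image and pull it back along both orbits. This gives a pair of loops.

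All these loops can be taken pairwise disjoint and with $\ell\le1/10$. Fill the rest of $Y$, up to a null set, with the maximal cylinders of $F$ that do not meet them. A maximal cylinder of depth $k+1$ lies in a cylinder of depth $k$ that contains an endpoint of a special loop. Since $\ell$ is submultiplicative, the maximal cylinders of depth $k+1$ contribute $O(2^{-k})$ to the sum in \eqref{ind}. So the new return map also satisfies \eqref{ind}. From now on it is denoted by $F$.

\subsection*{Transfer operators}

Put
\[
M_+=\begin{pmatrix}\exp(it)&0\\0&\exp(-it)\end{pmatrix},\qquad
\mathsf J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad M_-=M_+\mathsf J .
\]
Let $M^{(n)}(z)$ be the product obtained by substituting $M_\pm$ for $\mathsf a_\pm$ in $\mathsf w_n(z)$. The characteristic function of $T_k$ is
\[
\phi_k(t)=\int_I(1,1)M^{(k)}\rho\,dz .
\]
On $BV(Y,\mathbb C^2)$ define
\[
\mathcal L_{w,t}\psi(z)=\sum_{Fy=z}\mathsf G(y)\psi(y),\qquad \mathsf G=\frac{w^rM^{(r)}}{|F'|}.
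\]

On a branch $\omega$, the matrix $M^{(r)}$ has at most $r$ jumps. The function $1/|F'|$ has variation at most $2\ell(\omega)$ there, by the minimum principle for negative Schwarzian derivative. So by \eqref{ind}, $\mathcal L_{w,t}$ is analytic in a neighborhood of $\{|w|\le1,\ t\in\mathbb R\}$.

Let $|w|\le1$ and $t\in\mathbb R$. The variation of $\mathsf G$ inside the branches is a finite measure with atoms at most $1/5$. Divide $Y$ into finitely many intervals on which this measure is at most $1/4$. The product rule then gives
\[
\Var\mathcal L\psi\le\tfrac12\Var\psi+C\|\psi\|_1,\qquad \|\mathcal L\psi\|_1\le|w|\,\|\psi\|_1 .
\]
By Hennion's theorem \cite{H}, the essential spectral radius is at most $1/2$. Thus $1-\mathcal L$ is invertible unless $1$ is an eigenvalue.

\begin{lemma}\label{spec}
For $|w|\le1$ and $-\pi/2\le t\le\pi/2$, the operator $\mathcal L_{w,t}$ has eigenvalue $1$ only at $(w,t)=(1,0)$. There it is algebraically simple.
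\end{lemma}

\begin{proof}
Let $\mathcal L\psi=\psi\ne0$. Then $|w|=1$, and the triangle inequality in the definition of $\mathcal L$ is an equality almost everywhere. So the Euclidean norm $|\psi|$ is an invariant density of $F$, up to normalization. It is bounded below on an interval, hence on a cylinder, hence on $Y$. Therefore $\Psi=\psi/|\psi|$ has bounded variation, and
\[
\Psi(Fy)=w^rM^{(r)}(y)\Psi(y)\quad\text{almost everywhere}.
\]

On each of the two loops of the first kind, the factor is a constant unitary matrix. So $\Psi$ has the same variation on each of them as on all of $Y$, and must be constant.

Let $\Gamma$ act on $\mathbb C^2$ by $\mathsf a_\pm\mapsto wM_\pm$. The words of a pair of loops of the second kind have the form $\mathsf u\,\mathsf w_n(y)$ and $\mathsf u\,\mathsf w_{n'}(y')$, and both fix $\Psi$. By Lemma \ref{gen}, $wM_\pm\Psi=\Psi$. It follows that $\mathsf J\Psi=\Psi$ and $w\exp(\pm it)=1$, so $(w,t)=(1,0)$.

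At this point the functional $\int(\psi_++\psi_-)$ is invariant, so $1$ is an eigenvalue. Every eigenfunction is a multiple of $|\psi|(1,1)$, so the functional vanishes on none of them. This excludes both a second eigenfunction and a Jordan block.
\end{proof}

\subsection*{The histogram}

First let $\rho$ have bounded variation and support in $Y$. Splitting each orbit at its last return gives
\[
\sum_{k\ge0}\phi_k(t)w^k=\sum_{n\ge0}w^n\int_{\{r>n\}}(1,1)M^{(n)}(1-\mathcal L_{w,t})^{-1}\rho\,dz .
\]
The simple eigenvalue continues analytically to a neighborhood of $(1,0)$. Its $w$-derivative at $(1,0)$ is the mean return time, which is positive. So it equals $1$ on an analytic curve $w=w(t)$ with $w(0)=1$. By Lemma \ref{spec} and Cauchy's formula, there are $t_0>0$ and $\vartheta<1$ such that
\begin{equation}\label{char}
\begin{aligned}
\phi_k(t)&=c_\rho(t)w(t)^{-k}+O(\vartheta^k\|\rho\|_{BV})&&(t\in\mathbb C,\ |t|\le t_0),\\
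\phi_k(t)&=O(\vartheta^k\|\rho\|_{BV})&&(t\in\mathbb R,\ t_0\le|t|\le\pi/2),
\end{aligned}
\end{equation}
where $c_\rho$ is analytic.

These estimates extend to all $\rho\in BV(I)$. Indeed, divide $I$ into finitely many monotone images under $g^N$ of subintervals of $Y$ on which $M^{(N)}$ is constant. On these subintervals put $\tilde\rho=(M^{(N)})^{-1}(\rho\circ g^N)|(g^N)'|$, and put $\tilde\rho=0$ elsewhere. Then $\|\tilde\rho\|_{BV}\le C\|\rho\|_{BV}$, and $\phi_k$ for $\rho$ equals $\phi_{k+N}$ for $\tilde\rho$.

Conjugation by $\mathsf J$ and complex conjugation both replace $t$ by $-t$. So $w(t)$ is even, and real for real $t$. By Lemma \ref{spec}, $w(t)>1$ for small real $t\ne0$. Write
\[
w(t)=1+\Delta t^2/2+O(t^4),\qquad \Delta\ge0 .
\]
Suppose that $\Delta=0$, and take a probability density of bounded variation. Then \eqref{char} shows that $\mathbf ET_k^2=-\phi_k''(0)$ is bounded, so $\operatorname{Re}\phi_k(t)\ge1-Ct^2$ for all $k$. This contradicts $\phi_k(t)\to0$ for small $t\ne0$. Hence $\Delta>0$.

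Finally, let $\rho$ satisfy \eqref{adm}, and put $l=\lfloor k^{1/4}\rfloor$. Apply \eqref{char} to $\rho^{(k)}$ at times $l$ and $k$. For real $|t|\le t_0$ we get
\[
\phi_k(t)=w(t)^{l-k}\phi_l(t)+O(1/k),
\]
and $\phi_k(t)=O(1/k)$ on the rest of $[-\pi/2,\pi/2]$. Since $|T_l|\le l$, we have $\phi_l(t/\sqrt k)\to1$. For $t_0$ small enough, $w(t)\ge\exp(\Delta t^2/4)$. By dominated convergence, $\phi_k(t/\sqrt k)$, restricted to $|t|\le\pi\sqrt k/2$, converges in $L^1(\mathbb R)$ to $\exp(-\Delta t^2/2)$. The inversion formula
\[
\mathbf P(T_k=j)=\frac1\pi\int_{-\pi/2}^{\pi/2}\phi_k(t)\exp(-ijt)\,dt,\qquad j\equiv k\pmod2,
\]
proves Proposition \ref{walk}. \qed

\medskip

Counterparts of the three shapes reported in \cite{KM} thus occur for every $0<e<1$ when only the nail radius is varied. Peripheral peaks come from attracting cycles. The Gaussian histogram comes from a chaotic attractor with one band, and the gaps from one with two bands.

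The interval $\mathcal R$ has length of order $K^{-2}$, which is very small, and we do not claim that the gaps seen in \cite{KM} have this origin. Within $\mathcal R$, an arbitrarily small change of radius destroys the Gaussian law. It remains open whether some other inelastic board obeys this law on an open set of parameters.

\end{document}
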